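# Sharp thresholds for dynamo action near a shear flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the magnetic induction equation on the three-torus, with diffusivity $\eta$, for a velocity close to a shear flow. The shear alone is not a dynamo. We find the order of magnitude, as $\eta\to0$, of the smallest perturbation in the enstrophy norm that makes it one. For steady perturbations of the Kolmogorov flow, or of any Morse profile with simple zeros, the threshold is of order $\eta$. This proves a law found numerically by Herreman. For time-dependent perturbations it is of order $\eta^{9/8}$ for a generic profile, and of order $\eta^{13/12}$ for the Kolmogorov flow. The lower bounds follow from resolvent estimates, and the upper bounds from explicit helical waves.

*Keywords:* kinematic dynamo, antidynamo theorem, shear flow, critical layer.

## 1. Introduction

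Suppose that an electrically conducting fluid moves along parallel straight lines. The shear stretches any magnetic field that crosses it and may amplify it greatly for a while, but by a theorem of Zel'dovich [16] the field eventually decays. No real flow is exactly parallel, so one would like to know how large a perturbation this conclusion tolerates. We study the question for the induction equation

$$
\partial_tB=\operatorname{curl}(u\times B)+\eta\Delta B,\qquad \operatorname{div}B=0,\qquad \int_{\mathbb T^3}B=0,\qquad B(0)=B_0\in L^2. \tag{1.1}
$$

Here $\mathbb T=\mathbb R/2\pi\mathbb Z$, the coordinates are $(x,y,z)$, $B$ is the magnetic field, and $\eta$ is the inverse of the magnetic Reynolds number. The velocity is

$$
u=U(y)e_1+v(t,x,y,z),
$$

where $v$ is real, divergence free and of mean zero. We measure $v$ in the enstrophy norm

$$
\|v\|_{\mathcal V}=\operatorname*{ess\,sup}_{t>0}\|\operatorname{curl}v(t)\|_2 ,
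$$

which is equivalent to the norm of $L^\infty(\mathbb R_+;H^1)$.

We assume throughout that

(U1) $U\in C^\infty(\mathbb T;\mathbb R)$, and all its critical points are non-degenerate.

Each of the following conditions will be required in part of the work:

(U2) $U$ has zeros, and they are all simple;

(U3) there is a critical point about which $U$ is not even;

(U4) $U$ has exactly two critical points, and is even about them.

A generic profile satisfies (U1) and (U3). The Kolmogorov flow $U=\sin y$ satisfies (U1), (U2) and (U4).

We call $u$ a *dynamo* if some solution of (1.1) grows exponentially. Let $s_{\rm td}(\eta)$ be the infimum of $\|v\|_{\mathcal V}$ over all $v$ for which $u$ is a dynamo, and let $s_{\rm st}(\eta)$ be the infimum over steady $v$.

The robustness of antidynamo theorems has mostly been studied by energy methods. Necessary conditions for dynamo action by nearly toroidal flows were given by Busse [3], Proctor [13], and Kaiser and Busse [11]. Proctor [14] bounded the growth rates of dynamos with shear.

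The closest work to ours is Herreman's. In [9] he adapted the optimization method of Willis [15] to compute the smallest perturbation of the Kolmogorov flow that triggers a dynamo. He found its size to be proportional to $\eta$, and always far above the lower bounds that he derived by Proctor's methods. In [10] he followed the optimum to small $\eta$ in a second-order mean-field model. He identified it as an $\alpha$–$\Omega$ dynamo, in the sense of Parker [12], whose fluctuations concentrate in a critical layer.

Formal asymptotics of nonlinear shear-driven dynamos appear in [7]. Recent rigorous constructions of dynamos, such as [5, 6], concern growth rates rather than the distance to a shear flow. To our knowledge neither inequality in Herreman's law has been proved, and no exponent has been proposed for time-dependent perturbations.

In this work we prove that law, and we determine the time-dependent exponents. The difficulty is that the shear amplifies the streamwise mean field by a factor $\eta^{-1}$. Estimating each term by its energy therefore excludes dynamos only for $\|v\|_{\mathcal V}\ll\eta^2$.

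We proceed as follows. In Section 2 we eliminate the oscillating part of the streamwise field. Section 3 contains resolvent estimates for a Schrödinger operator with imaginary potential. We use them in Section 4 to prove decay.

**Theorem 1.1.** *Assume (U1), and let*

- *(a) $\gamma=1$, if $v$ is steady and (U2) holds;*
- *(b) $\gamma=9/8$, with no further assumption;*
- *(c) $\gamma=13/12$, if (U4) holds.*

*There exist $c_0,\eta_0>0$, depending only on $U$, with the following property. If $\eta<\eta_0$ and $\|v\|_{\mathcal V}\le c_0\eta^\gamma$, then there are $M,\nu>0$ such that every solution of (1.1) satisfies $\|B(t)\|_2\le Me^{-\nu t}\|B_0\|_2$.*

In Section 5 we show that these exponents are attained.

**Theorem 1.2.** *Assume (U1) and one of (U2), (U3), (U4), and let respectively $\gamma=1$, $9/8$, $13/12$. There exist $\nu_0>0$ and constants $C_k$ such that, for all small $\eta$, there is a smooth perturbation with*

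$$
\sup_t\|v(t)\|_{C^k}\le C_k\eta^\gamma\qquad(k\ge0)
$$

*for which a solution of (1.1) grows at least like $e^{\nu_0\eta t}$. Under (U2) the perturbation is steady. In the other two cases it is a travelling wave.*

**Corollary 1.3.** *Assume (U1). As $\eta\to0$,*

$$
s_{\rm st}\asymp\eta\ \text{ under (U2)},\qquad s_{\rm td}\asymp\eta^{9/8}\ \text{ under (U3)},\qquad s_{\rm td}\asymp\eta^{13/12}\ \text{ under (U4)}.
$$

*The same holds if the enstrophy norm is replaced by the norm of $H^r$ or $C^k$, with $r,k\ge1$.*

**Remark 1.4.** The exponents have a simple interpretation. A wave of size $s$ acts on the streamwise mean field and creates an electromotive force of size $s^2G$ in its critical layer. Here $G=1$ at a regular point of $U$, and $G=\eta^{-1/4}$ at an extremum. This force regenerates the streamwise field with gain $s^2G/\eta^2$, which gives the exponents $1$ and $9/8$. Under (U4) the field regenerated from an extremum is odd, and vanishes in the layer. Breaking this symmetry costs a further factor $s/\eta$, which gives $13/12$.

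For Morse profiles satisfying neither (U3) nor (U4), such as $\cos 2y$, we do not determine the order of $s_{\rm td}$.

The product estimates that we use are collected in Appendix A.

## 2. Preliminaries

### 2.1. Notation

We write $\langle f\rangle$ for the average of $f$ in $x$, and $\tilde f=f-\langle f\rangle$. The even and odd parts of $f$ in $y$ are $f_e$ and $f_o$. The $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. The subscript $\perp$ refers to the $(y,z)$ components. Constants $c,C$ depend only on $U$, and $\eta$ is always small.

Let $Z$ be the set of critical points of $U$, and let $d(y)=\operatorname{dist}(y,Z)$. By (U1), $|U'|\asymp d$. Under (U4) we translate $y$ so that $Z=\{0,\pi\}$.

To each regime of Theorem 1.1 we attach two numbers $G$ and $\tau$:

| regime | $G$ | $\tau$ | $\varepsilon_*=(G\tau)^{-1/2}$ |
|---|---|---|---|
| (a) | $1$ | $1$ | $1$ |
| (b) | $\eta^{-1/4}$ | $1$ | $\eta^{1/8}$ |
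| (c) | $\eta^{-1/4}$ | $\eta^{1/12}$ | $\eta^{1/12}$ |

In each regime $\eta^\gamma=\eta\varepsilon_*$. In Sections 2–4 we put $s=\|v\|_{\mathcal V}$ and $\varepsilon=s/\eta$.

Since $u\in L^\infty(\mathbb R_+;L^6)$, the standard energy method gives a unique solution of (1.1) in $C(\mathbb R_+;L^2)\cap L^2_{\rm loc}(\mathbb R_+;H^1)$. For $s\le1$ it satisfies

$$
\|B(t)\|^2+\int_{t'}^t\|\nabla B\|^2\le C_\eta\|B(t')\|^2,\qquad t'\le t\le t'+1. \tag{2.1}
$$

### 2.2. An equivalent system

Write $b=\tilde B$, $T=\langle B_1\rangle$ and $\langle B_\perp\rangle=(\partial_zA,-\partial_yA)$, where $A(y,z)$ has mean zero. The divergence condition gives

$$
b_1=-\partial_x^{-1}\operatorname{div}_\perp b_\perp,\qquad \|b_1\|\le\|\partial_xb_1\|\le C\|\nabla B_\perp\|. \tag{2.2}
$$

Set

$$
\mathcal L=\partial_t+U\partial_x-\eta\Delta,\qquad \mathcal D_0=\partial_t-\eta\Delta_\perp,\qquad \mathcal D=\mathcal D_0+\langle v_\perp\rangle\cdot\nabla_\perp .
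$$

The last two components of (1.1), and its average in $x$, give

$$
\mathcal LB_\perp=\partial_x(T\tilde v_\perp)+\mathcal MB_\perp, \tag{2.3a}
$$

$$
\mathcal DA=\mathcal E, \tag{2.3b}
$$

$$
\mathcal DT=U'\partial_zA+\operatorname{div}_\perp J. \tag{2.3c}
$$

In these equations

$$
\mathcal MB_\perp=b_1\partial_xv_\perp+B_\perp\cdot\nabla_\perp v_\perp-v\cdot\nabla B_\perp,
$$

$$
\mathcal E=\langle\tilde v_2B_3-\tilde v_3B_2\rangle,\qquad J=\langle v_1B_\perp-b_1v_\perp\rangle .
$$

The mean of $\mathcal E$ is discarded in (2.3b). The average of (2.3a) in $x$ is equivalent to (2.3b).

Conversely, (2.2) and (2.3) imply (1.1). Indeed, the residual of (1.1) is divergence free, its last two components vanish, and its first component has zero average in $x$.

### 2.3. Energy estimates

All operators are inverted on functions of mean zero. We work in two settings at once.

- In the *spectral setting*, $v$ is steady and $\partial_t$ stands for a number $\lambda$ with $\operatorname{Re}\lambda\ge0$.
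- In the *evolution setting*, equations are solved on $(0,t_*)$ with zero initial data. Every norm and scalar product then includes an integration over $(0,t_*)$.

In the second setting we extend the data by zero outside $(0,t_*)$. By causality, $\mathcal L^{-1}$ and $\mathcal D_0^{-1}$ are restrictions of Fourier multipliers in time. By Plancherel's theorem, any bound for them in Hilbert norms that is uniform in $\lambda\in i\mathbb R$ also holds in the evolution setting, uniformly in $t_*$.

Integration by parts gives

$$
\eta\|\nabla\mathcal L^{-1}F\|^2\le\operatorname{Re}(\mathcal L^{-1}F,F),\qquad \|\nabla\mathcal L^{-1}F\|\le C\eta^{-1}\|F\|_{H^{-1}}, \tag{2.4}
$$

and the same for $\mathcal L^*$.

**Lemma 2.1.** *We have*

$$
\|\mathcal MB_\perp\|_{H^{-1}}+\|\operatorname{div}_\perp J\|_{H^{-3/2}}\le Cs\|\nabla B_\perp\|,\qquad \|\partial_x(T\tilde v_\perp)\|_{H^{-1}}\le Cs\|T\|_{H^{1/2}}. \tag{2.5}
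$$

*If $\varepsilon$ is small enough and $r\in\{\frac12,\frac32\}$, then, as operators from $H^{r-2}(\mathbb T^2)$ to $H^r(\mathbb T^2)$,*

$$
\|\mathcal D^{-1}\|\le C\eta^{-1},\qquad \|\mathcal D^{-1}-\mathcal D_0^{-1}\|\le C\varepsilon\eta^{-1}. \tag{2.6}
$$

*Proof.* The first term of $\mathcal MB_\perp$ is bounded by (2.2) and (A.4). The other two are bounded in $L^{3/2}\subset H^{-1}$. The rest of (2.5) follows from (2.2), (A.2) and (A.1).

By Fourier series, $\|\mathcal D_0^{-1}\|\le C\eta^{-1}$. The field $\langle v_\perp\rangle$ is divergence free and has $L^4$ norm at most $Cs$. Hence $\varphi\mapsto\operatorname{div}_\perp(\langle v_\perp\rangle\varphi)$ has norm at most $Cs$ from $H^r$ to $H^{r-2}$. A Neumann series gives (2.6). ∎

## 3. Resolvent estimates

For small $h>0$, $\xi\in\mathbb R$ and $\rho\ge0$, let

$$
\mathcal S=i(U-\xi)+\rho-h\partial_y^2\quad\text{on }\mathbb T,\qquad R=\mathcal S^{-1}.
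$$

The constants in this section do not depend on $h,\xi,\rho$. Since $R^*f=\overline{R\bar f}$, every estimate for $R$ also holds for $R^*$.

Bounds of order $h^{-1/2}$ for $\|R\|$ go back to [8]. The multiplier used below is of the type used in [2], and bounds of the kind in Lemma 3.3 were obtained for the Couette flow in [4]. We prove the versions that we need.

### 3.1. A weighted estimate

Put

$$
\delta=h^{1/4},\qquad \sigma=h^{1/3}(d+\delta)^{2/3},\qquad m=|U-\xi|+\sigma,\qquad \|\phi\|_m^2=\int m|\phi|^2+h\|\phi'\|^2 .
$$

Let $\|\cdot\|_m^*$ be the dual norm, and let $I(f)=\int|f|^2/m$.

**Lemma 3.1.** *The operator $\mathcal S$ is invertible, and $\|RF\|_m\le C\|F\|_m^*$. In particular,*

$$
|(Rf,g)|\le C\,I(f)^{1/2}I(g)^{1/2},\qquad \|Rf\|^2\le Ch^{-1/2}I(f)\le Ch^{-1}\|f\|^2. \tag{3.1}
$$

*Proof.* Let $L(y)=(h/\sigma)^{1/2}$. Then

$$
L\le\delta,\qquad \sigma=L(d+\delta),\qquad |U'|+|\sigma'|\le C\sigma/L .
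$$

*Step 1.* We first show that

$$
\|\phi\|_m^2\le C\int\frac{(U-\xi)^2}{m}|\phi|^2+Ch\|\phi'\|^2. \tag{3.2}
$$

Since $m\le C\big((U-\xi)^2/m+\sigma\big)$, it suffices to bound $\int\sigma|\phi|^2$.

Let $K$ be the interval of length $L(y_0)$ centred at $y_0$. On $K$, the functions $\sigma$ and $L$ are comparable to their values at $y_0$. By Taylor's formula, the oscillation of $U$ on $K$ is at least

$$
c\big(|U'(y_0)|L+|U''(y_0)|L^2\big)-CL^3\ge c\sigma .
$$

Here we use the first term if $d(y_0)\ge\delta$, and the second otherwise.

Hence $|U-\xi|\ge c\sigma$ at some point of $K$. Since $|U'|\le C\sigma/L$, such a bound holds on a subinterval $K'$ of length at least $cL$. On $K'$ we have $(U-\xi)^2/m\ge c\sigma$. Moreover,

$$
\int_K|\phi|^2\le C\int_{K'}|\phi|^2+CL^2\int_K|\phi'|^2 .
$$

We multiply by $\sigma$, use $\sigma L^2=h$, and sum over a cover of $\mathbb T$ by such intervals with overlap at most two. This gives (3.2).

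*Step 2.* Let $F=\mathcal S\phi$ and $\omega=(U-\xi)/m$. Then $|\omega|\le1$ and $h|\omega'|^2\le C\sigma$, so $\|\omega\phi\|_m\le C\|\phi\|_m$. The real part of $(F,\phi)$ and the imaginary part of $(F,\omega\phi)$ give

$$
h\|\phi'\|^2\le\|F\|_m^*\|\phi\|_m,\qquad \int\frac{(U-\xi)^2}{m}|\phi|^2\le C\big(\|F\|_m^*+h^{1/2}\|\phi'\|\big)\|\phi\|_m .
$$

Together with (3.2), these yield $\|\phi\|_m\le C\|F\|_m^*$. Since $\mathcal S$ is Fredholm of index zero, it is invertible. Finally, (3.1) follows from $\|f\|_m^*\le I(f)^{1/2}$ and $m\ge h^{1/2}$. ∎

**Lemma 3.2.** *For $0\le p<1$ we have $\int d^p/m\le C_ph^{(p-1)/4}$.*

*Proof.* The region $d\le\delta$ contributes at most $C\delta^{p-1}$.

For $r\ge\delta$, the region $r\le d\le2r$ consists of a bounded number of intervals. On each of them $|U'|\ge cr$, the range of $U$ has length at most $Cr^2$, and $\sigma\ge\delta^{4/3}r^{2/3}$. Taking $U$ as the variable, we bound the contribution of this region by $Cr^{p-1}\log(2+r/\delta)$. It remains to sum over $r=2^j\delta$. ∎

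### 3.2. Simple zeros

Under (U2), fix $\xi_0>0$ such that $U'\ne0$ on $\{|U|\le3\xi_0\}$. For $\nu>0$ put $K_\nu=\nu/\big((U-\xi)^2+\nu^2\big)$. If $|\xi|\le\xi_0$, then $\int K_\nu\le C$. To see this, take $U$ as the variable where $|U|\le2\xi_0$, and use $K_\nu\le1/(2\xi_0)$ elsewhere.

**Lemma 3.3.** *Assume (U2). Let $|\xi|\le\xi_0$ and $\ell=h^{1/3}$. Then*

$$
|(Rf,g)|\le C\|f\|_{H^1}\|g\|_{H^1}, \tag{3.3}
$$

$$
\operatorname{Re}(Rf,f)\le C\int(K_\ell+K_{\ell+\rho})|f|^2+C\ell\|f'\|^2. \tag{3.4}
$$

*Proof.* We now have $m\ge c\ell$. Therefore

$$
\|\phi\|_\ell^2:=\ell\|\phi\|^2+h\|\phi'\|^2\le C\|\phi\|_m^2 .
$$

Let $D=i(U-\xi)+\rho+\ell$ and $\psi=f/D$. Differentiating, and using $|D|\ge\ell$, we find

$$
\|\psi\|_\ell^2\le CQ(f),\qquad Q(f):=\int K_\ell|f|^2+\ell\|f'\|^2 .
$$

We have $Rf=\psi+R(\ell\psi+h\psi'')$ and $|(\ell\psi+h\psi'',\phi)|\le\|\psi\|_\ell\|\phi\|_\ell$. Lemma 3.1 thus gives $\|Rf\|_\ell^2\le CQ(f)$, and likewise $\|R^*g\|_\ell^2\le CQ(g)$. Consequently,

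$$
\Big|(Rf,g)-\int\frac{f\bar g}{D}\Big|=|(\ell\psi+h\psi'',R^*g)|\le CQ(f)^{1/2}Q(g)^{1/2}.
$$

Since $\operatorname{Re}D^{-1}=K_{\ell+\rho}$, this proves (3.4).

For (3.3), note that $Q(f)\le C\|f\|_{H^1}^2$, and that $D^{-1}$ is bounded where $|U|\ge2\xi_0$. On $\{|U|\le3\xi_0\}$ we have

$$
\frac1D=\frac1{iU'}\,\partial_y\log\frac{D}{1+\rho},
$$

and the logarithm is uniformly bounded in $L^2$ there. A cut-off and an integration by parts give $|\int f\bar g/D|\le C\|f\bar g\|_{H^1}$, and (3.3) follows. ∎

### 3.3. Estimates on the three-torus

For a function $\varphi$ of $(y,z)$, let

$$
[\varphi]=\|\varphi_e\|_{H^{3/2}}+\tau\|\varphi_o\|_{H^{3/2}} .
$$

In regime (a) we take the spectral setting with $|\lambda|\le\xi_0$. In regimes (b) and (c) we take the evolution setting.

**Proposition 3.4.** *Let $f$ and $g$ be components of $\tilde v$, and let $\psi,\varphi$ be independent of $x$. Then*

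$$
|(\mathcal L^{-1}\partial_x(\psi f),\varphi g)|\le Cs^2G[\psi][\varphi], \tag{3.5a}
$$

$$
\eta\|\nabla(\mathcal L^*)^{-1}(\varphi g)\|^2\le Cs^2G[\varphi]^2, \tag{3.5b}
$$

$$
\eta\|\nabla\mathcal L^{-1}\partial_x(\psi f)\|^2\le Cs^2G^2\tau[\psi]^2. \tag{3.5c}
$$

*Proof.* We may suppose that each of $\psi,\varphi$ is even or odd. On the mode $e^{\lambda t+ikx+ijz}$, the operator $\mathcal L$ acts as $|k|\mathcal S$ if $k>0$ and as $|k|\mathcal S^*$ if $k<0$, with

$$
h=\frac\eta{|k|},\qquad \xi=-\frac{\operatorname{Im}\lambda}{k},\qquad \rho=\frac{\operatorname{Re}\lambda+\eta(k^2+j^2)}{|k|}.
$$

Only $k\ne0$ occurs, and the two signs are treated alike.

Let $F(y)$ and $H(y)$ be the corresponding modes of $\psi f$ and $\varphi g$. By (2.4), their contributions to the three left-hand sides are bounded by constants times

$$
|(RF,H)|,\qquad \operatorname{Re}(RH,H),\qquad \min\big\{|k|\operatorname{Re}(RF,F),\ \eta^{-1}\|F\|^2\big\}. \tag{3.6}
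$$

Put $|F|_k^2=\|F'\|^2+k^2\|F\|^2$, so that $\|F\|_\infty^2\le C|k|^{-1}|F|_k^2$. By (A.3), the sum (and integral) of $|F|_k^2$ over all modes is at most $Cs^2\|\psi\|_{H^{3/2}}^2$. The same holds for $H$ and $\varphi$.

*Regime (a).* The first two quantities in (3.6) are controlled by (3.3). By (3.4), the third is at most

$$
C\min\big\{1+(\eta k^2)^{1/3},\ (\eta k^2)^{-1}\big\}|F|_k^2\le C|F|_k^2 .
$$

*Regime (b), and even functions in regime (c).* Lemma 3.2 with $p=0$ gives

$$
I(F)\le C|k|^{-3/4}\eta^{-1/4}|F|_k^2\le CG|F|_k^2 .
$$

By (3.1), this controls the first two quantities. The third is at most

$$
C\min\big\{(|k|/\eta)^{1/4},\ (\eta k^2)^{-1}\big\}|F|_k^2\le C\eta^{-1/3}|F|_k^2\le CG^2\tau|F|_k^2 .
$$

*Odd functions in regime (c).* Since $H^{3/2}(\mathbb T^2)\subset C^{1/2}$, an odd $\psi$ satisfies $|\psi|\le Cd^{1/2}\|\psi\|_{H^{3/2}}$. We may therefore add $k^2\|d^{-1/2}F\|^2$ to the definition of $|F|_k^2$ without affecting the bound on its sum.

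The mode $F$ vanishes on $Z$. Integrating $F'$ and $(|F|^2)'$ from the nearest point of $Z$, we get

$$
|F|^2\le C\min\{d,\ d^{1/2}|k|^{-1}\}\,|F|_k^2\le Cd^{2/3}|k|^{-2/3}|F|_k^2 .
$$

Lemma 3.2 with $p=2/3$ now gives

$$
I(F)\le C|k|^{-7/12}\eta^{-1/12}|F|_k^2\le CG\tau^2|F|_k^2 .
$$

By (3.1), each odd function thus gains a factor $\tau$ in (3.5a) and (3.5b). For the third quantity we distinguish $|k|\le\eta^{-3/8}$ from $|k|>\eta^{-3/8}$, and obtain

$$
\min\big\{|k|^{5/12}\eta^{-1/12},\ (\eta k^2)^{-1}\big\}\le\eta^{-1/4}=G^2\tau^3 .
$$

Summing over the modes completes the proof. ∎

## 4. Decay below the threshold

*Proof of Theorem 1.1.* We assume that $\varepsilon\le c_0\varepsilon_*$, with $c_0$ small.

*Step 1: the gain of the feedback loop.* Consider a solution of (2.3) in the setting of Proposition 3.4. Split $T=T_1+T_2$, where

$$
T_1=\mathcal D^{-1}(U'\partial_zA),\qquad T_2=\mathcal D^{-1}\operatorname{div}_\perp J .
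$$

Put $X=\|\nabla B_\perp\|+\|T_2\|_{H^{1/2}}$ and $N=\mathcal MB_\perp+\partial_x(T_2\tilde v_\perp)$. Then

$$
B_\perp=\mathcal L^{-1}\partial_x(T_1\tilde v_\perp)+\mathcal L^{-1}N, \tag{4.1}
$$

and Lemma 2.1 gives

$$
\|N\|_{H^{-1}}\le CsX,\qquad \|T_2\|_{H^{1/2}}\le C\varepsilon\|\nabla B_\perp\| .
$$

By (2.4) and (3.5c), $X\le C\varepsilon X+CsG(\tau/\eta)^{1/2}[T_1]$. Since $\varepsilon$ is small and $\varepsilon\le\varepsilon_*$, this implies

$$
X\le C(G\eta)^{1/2}[T_1]. \tag{4.2}
$$

To estimate $(\mathcal E,\varphi)$ we pair the components of (4.1) with $\varphi\tilde v_2$ and $\varphi\tilde v_3$. The first term is bounded by (3.5a). In the second we move $\mathcal L^{-1}$ onto the test function and use (3.5b). With (4.2), we obtain

$$
|(\mathcal E,\varphi)|\le Cs^2G[T_1][\varphi]+Cs^2X(G/\eta)^{1/2}[\varphi]\le Cs^2G[T_1][\varphi].
$$

By duality,

$$
\|\mathcal E_e\|_{H^{-3/2}}+\tau^{-1}\|\mathcal E_o\|_{H^{-3/2}}\le Cs^2G[T_1].
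$$

Now $T_1=\mathcal D^{-1}U'\partial_z\mathcal D^{-1}\mathcal E$, so (2.6) yields

$$
\|T_1\|_{H^{3/2}}\le C\varepsilon^2G[T_1].
$$

In regime (c) the operator $\mathcal D_0^{-1}U'\partial_z\mathcal D_0^{-1}$ reverses parity, and $\varepsilon\le\tau$. The second bound in (2.6) therefore gives

$$
\|(T_1)_e\|_{H^{3/2}}\le C\eta^{-2}\big(\|\mathcal E_o\|_{H^{-3/2}}+\varepsilon\|\mathcal E\|_{H^{-3/2}}\big)\le C\tau\varepsilon^2G[T_1].
$$

In all three regimes we conclude that

$$
[T_1]\le C\varepsilon^2G\tau[T_1]\le Cc_0^2[T_1]\le\tfrac12[T_1]. \tag{4.3}
$$

*Step 2: regime (a).* The generator of (1.1) is sectorial and has compact resolvent. It thus suffices to exclude eigenvalues with $\operatorname{Re}\lambda\ge0$.

If $|\lambda|\le\xi_0$, then (4.3), (4.2) and (2.2) show that any eigenfunction vanishes.

If $|\lambda|>\xi_0$, then $\mathcal D_0^{-1}$ has norm at most $\xi_0^{-1}$ on $H^{1/2}$. The identity

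$$
\mathcal D^{-1}=\mathcal D_0^{-1}-\mathcal D^{-1}\big(\langle v_\perp\rangle\cdot\nabla_\perp\big)\mathcal D_0^{-1}
$$

and (2.6) show that $\mathcal D^{-1}$ is also bounded on $H^{1/2}$, uniformly in $\eta$ and $\lambda$. Since $\partial_zA=\langle B_2\rangle$, we get $\|T_1\|_{H^{1/2}}\le C\|\nabla B_\perp\|$. The bound on $T_2$ is unchanged. Then (2.3a), (2.4) and (2.5) give

$$
\|\nabla B_\perp\|\le C\varepsilon\|\nabla B_\perp\| ,
$$

and again $B=0$.

*Step 3: regimes (b) and (c).* We pass from the resolvent bounds to decay by a cut-off in time and Plancherel's theorem, as in [1].

Let $\zeta(t)$ be smooth, with $\zeta(0)=0$ and $\zeta=1$ for $t\ge1$. The field $\zeta B$ has zero initial data and solves (1.1) with the source $\zeta'B$. By (2.1), this source is bounded in $L^2(\mathbb R_+;H^1)$ by $C_\eta\|B_0\|$.

We repeat Step 1 for $\zeta B$, adding $\zeta'B_\perp$ to $N$, $\zeta'A$ to $\mathcal E$, and $\zeta'T$ to $\operatorname{div}_\perp J$. All norms on $(0,t_*)$ are finite. The inequalities (4.2) and (4.3) hold with an extra term $C_\eta\|B_0\|$, independent of $t_*$. Letting $t_*\to\infty$ and using (2.2), we obtain

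$$
\int_0^\infty\|B(t)\|^2\,dt\le C_\eta\|B_0\|^2 .
$$

The same bound holds from any initial time, because time translates of $v$ satisfy the same hypothesis. With (2.1), it gives $\|B(t)\|\le C_\eta\|B(t')\|$ for all $t\ge t'$. Integrating the square in $t'$ over $(t_0,t)$, we find

$$
(t-t_0)\|B(t)\|^2\le C_\eta\|B(t_0)\|^2 .
$$

Hence the norm is halved in a fixed time, and the decay is exponential. ∎

**Remark 4.1.** For an arbitrary smooth profile, (3.5) follows from (2.4) alone, with $G=\eta^{-1}$ and $\tau=1$. The proof above then gives $s_{\rm td}\ge c\eta^{3/2}$ without (U1).

## 5. Growth above the threshold

In this section regimes (a), (b), (c) refer to (U2), (U3), (U4), with the same values of $G$ and $\tau$. We set $\varepsilon=\varepsilon_*$ and $s=\eta\varepsilon=\eta^\gamma$. The mechanism is the critical-layer $\alpha$–$\Omega$ dynamo observed in [10].

Let $y_0$ be a zero of $U$ in regime (a), the critical point given by (U3) in regime (b), and either critical point in regime (c). We translate $y$ and pass to the frame moving with speed $U(y_0)$. Thus $y_0=0$ and $U(0)=0$.

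The order of this zero is $n=1$ in regime (a), and $n=2$ otherwise, so that $G=\eta^{(1-n)/(n+2)}$. The function $U$ is even in regime (c), and only there.

Fix a smooth, real, even cut-off $\chi(y)$ equal to $1$ near $0$. We take its support so small that $|U|\asymp|y|^n$ on it and, if $n=2$, $d=|y|$ on it.

### 5.1. The limiting dispersion relation

Let $P_0=\mu+1-\partial_y^2$ and $\Gamma=P_0^{-1}\delta_0$, where $\delta_0$ is the Dirac mass at $0$. For $\operatorname{Re}\mu>0$ define

$$
\Phi(\mu)=i\int U'\Gamma^2\ \text{ in regimes (a), (b)},\qquad \Phi(\mu)=2\int U'\Gamma\,P_0^{-1}(U'\Gamma)\ \text{ in regime (c)}.
$$

**Lemma 5.1.** *The holomorphic function $\Phi$ is not constant. There is $\mu_0$ with $\operatorname{Re}\mu_0>0$ and $\Phi(\mu_0)\in\mathbb R\setminus\{0\}$.*

*Proof.* For real $\mu\to\infty$ we have $|\Phi(\mu)|\le C\|\Gamma\|^2=O(\mu^{-3/2})$. In regime (c), $\Phi(1)>0$, and the lemma follows.

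In the other regimes put $p^2=\mu+1$. On $[-\pi,\pi]$,

$$
\Gamma=\frac{\cosh p(\pi-|y|)}{2p\sinh p\pi}.
$$

Since $\int U'=0$, it follows that

$$
\Phi(\mu)=\frac{i}{8p^2\sinh^2p\pi}\int_0^\pi\big(U'(y)+U'(-y)\big)\cosh2p(\pi-y)\,dy .
$$

The integral is entire in $p$, and vanishes identically only if $U$ is even. So $\Phi$ is not constant, and is therefore an open map.

If $\Phi$ took no non-zero real value, it would omit the whole real axis. Then $\operatorname{Im}\Phi$ would be a harmonic function of one sign on the half-plane. Harnack's inequality would give $|\Phi(\mu)|\ge c/\mu$ for real $\mu\ge1$, which is a contradiction. ∎

We fix such a $\mu_0$, and set $\alpha_0=1/\Phi(\mu_0)$. We also fix a closed disc $\mathcal O\subset\{\operatorname{Re}\mu>0\}$ centred at $\mu_0$. All estimates below are uniform for $\mu\in\mathcal O$.

### 5.2. The critical layer

Let

$$
R_\pm(\mu)=\big(\eta(\mu+2-\partial_y^2)\pm iU\big)^{-1},\qquad \mathcal Q(\mu)=\tfrac12\chi(R_++R_-)\chi .
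$$

We apply Section 3 with $h=\eta$. Using (3.1), Lemma 3.2 with $p=0$, and (3.3) in regime (a), we obtain, for $\mu\in\mathcal O\cup\{0\}$,

$$
\eta\|R_\pm\chi f\|_{H^1}^2\le\operatorname{Re}(R_\pm\chi f,\chi f)\le CG\|f\|_{H^1}^2,\qquad \|R_\pm\chi f\|\le C\eta^{-3/8}\|f\|_{H^1}. \tag{5.1}
$$

The same bounds hold for the adjoints.

**Lemma 5.2.** *There is a number $\kappa=\kappa(\eta)\in[c,C]$ such that, as $\eta\to0$,*

$$
\|G^{-1}\mathcal Qf-\kappa f(0)\delta_0\|_{H^{-1}}\le o(1)\|f\|_{H^1}.
$$

*In regime (c), $\mathcal Q$ preserves parity, and $\|G^{-1}\mathcal Qf\|_{H^{-1}}\le o(\tau^2)\|f\|_{H^1}$ for odd $f$.*

*Proof.* The resolvent identity and (5.1) show that $\mathcal Q(\mu)-\mathcal Q(0)=O(\eta^{1/4})$ from $H^1$ to $H^{-1}$. So we may take $\mu=0$. Then $R_-=R_+^*$, and $q(f,g)=(\mathcal Qf,g)$ is a non-negative Hermitian form bounded by $CG$.

If $f(0)=0$, then $|f(y)|^2\le|y|\,\|f'\|^2$. For $n=1$, (3.4) gives

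$$
q(f,f)\le C\eta^{1/3}|\log\eta|\,\|f\|_{H^1}^2 .
$$

For $n=2$, (3.1) and Lemma 3.2 with $p=5/6$ give

$$
q(f,f)\le C\eta^{-1/24}\|f\|_{H^1}^2 .
$$

Both coefficients are $o(G\tau^2)$. In regime (c), $\mathcal Q$ preserves parity because $U$ and $\chi$ are even. The two estimates of the lemma now follow from the Cauchy–Schwarz inequality for $q$, with $\kappa=q(1,1)/G\le C$.

It remains to bound $\kappa$ from below. Let $\phi=R_+\chi$ and $\ell=\eta^{1/(n+2)}$. Choose a real function $\psi$, supported in $|y|\le\ell$, with

$$
\int\psi=\ell,\qquad \int U\psi=0,\qquad |\psi|+\ell|\psi'|\le C .
$$

One may take $\psi=\psi_0(y/\ell)+t\psi_1(y/\ell)$ for a suitable bounded $t$, where $\int\psi_0=1$, $\int\psi_1=0$ and $\int y^n\psi_1\ne0$. Testing the equation for $\phi$ against $\psi$ gives

$$
\ell=\Big|\eta\int(\phi'\psi'+2\phi\psi)+i\int U\big(\phi-\phi(0)\big)\psi\Big|\le C\eta\ell^{-1/2}\|\phi\|_{H^1}.
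$$

Therefore $q(1,1)\ge\eta\|\phi\|_{H^1}^2\ge c\ell^3/\eta=cG$. ∎

### 5.3. Reduction to the mean field

Let $\alpha=\alpha_0/\kappa$. Let $\beta=1$ in regime (c), and $\beta=0$ otherwise. We take

$$
v=s\big(-\chi'\sin x,\ \chi\cos x,\ \alpha\chi\sin x\big)+\beta sU'e_3 . \tag{5.2}
$$

This field is divergence free, has mean zero, and satisfies $\|v\|_{C^k}\le C_ks$.

We look for a solution of (2.3) proportional to $e^{\eta\mu t+iz}$, and we write $A=\eta a$. Then $\mathcal D=\eta P$, where

$$
P=P_0+i\beta\varepsilon U' .
$$

**Lemma 5.3.** *Given $(T,a)\in H^1(\mathbb T)^2$, the oscillating part of (2.3a) has a unique solution $b_\perp\in H^1$. The remaining equations take the form*

$$
Pa=\alpha\varepsilon^2\mathcal QT+r_1(T,a),\qquad PT=iU'a+r_2(T,a). \tag{5.3}
$$

*The maps $r_1,r_2:H^1\times H^1\to H^{-1}$ are linear, holomorphic in $\mu$, and of norm $o(\tau)$.*

*Proof.* The equation for $b_\perp$ reads

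$$
b_\perp=b^0+\mathcal L^{-1}\widetilde{\mathcal Mb_\perp}+\mathcal L^{-1}\widetilde{\mathcal M\langle B_\perp\rangle},\qquad b^0=\mathcal L^{-1}\partial_x(T\tilde v_\perp). \tag{5.4}
$$

Since $\|v\|_{C^1}\le Cs$, we have

$$
\|\mathcal Mb_\perp\|\le Cs\|\nabla b_\perp\|,\qquad \|\mathcal M\langle B_\perp\rangle\|_{H^{-1}}\le Cs\eta\|a\|_{H^1}.
$$

On functions with zero average in $x$, (3.1) gives $\|\mathcal L^{-1}F\|\le C\eta^{-1/2}\|F\|$. Then (2.4) gives $\|\nabla\mathcal L^{-1}F\|\le C\eta^{-3/4}\|F\|$.

As $s\eta^{-3/4}\to0$, equation (5.4) is solved by a Neumann series, holomorphically in $\mu$. By (5.1),

$$
\|\nabla b_\perp\|\le Cs(G/\eta)^{1/2}\big(\|T\|_{H^1}+\|a\|_{H^1}\big).
$$

Since $\langle v_1\rangle=0$, we have $\|J\|\le Cs\|\nabla b_\perp\|$. So $r_2=\eta^{-1}\operatorname{div}_\perp J$ has norm at most $C\varepsilon^2(G\eta)^{1/2}$.

Next, for any function $f(y)$,

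$$
\langle\cos x\,\mathcal L^{-1}(f\cos x)\rangle=\langle\sin x\,\mathcal L^{-1}(f\sin x)\rangle=\tfrac14(R_++R_-)f .
$$

Hence the contribution of $b^0$ to $\mathcal E$ is exactly $\alpha s^2\mathcal QT$.

To bound the contribution of the other two terms in (5.4), we pair them with $\varphi\tilde v_2$ and $\varphi\tilde v_3$, where $\|\varphi\|_{H^1}\le1$. By (5.1), the images of these two functions under $(\mathcal L^*)^{-1}$ have $L^2$ norm at most $Cs\eta^{-3/8}$ and $H^1$ norm at most $Cs(G/\eta)^{1/2}$. After division by $\eta^2$, we find

$$
\|r_1\|\le C\varepsilon^3G^{1/2}\eta^{1/8}+C\varepsilon^2(G\eta)^{1/2}.
$$

These bounds are $o(\tau)$ in each of the three regimes. ∎

### 5.4. Proof of Theorem 1.2

We give the pair $(T,a)$ the norm

$$
\|T_e\|_{H^1}+\tau\|T_o\|_{H^1}+\tau\|a_e\|_{H^1}+\|a_o\|_{H^1}.
$$

On the right-hand sides of (5.3) we use the $H^{-1}$ norm, with the weights of $a$ in the first equation and those of $T$ in the second. An operator of unweighted norm $e$ has weighted norm at most $Ce/\tau$.

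Since $\varepsilon^2=(G\tau)^{-1}$, Lemmas 5.2 and 5.3 turn (5.3) into

$$
Pa=\alpha_0\tau^{-1}T(0)\delta_0+\hat r_1(T,a),\qquad PT-iU'a=r_2(T,a), \tag{5.5}
$$

where $\hat r_1$ and $r_2$ have weighted norm $o(1)$. For $\hat r_1$ in regime (c) we have used the parity statements of Lemma 5.2. The error on even $T$ is even and of size $o(\tau^{-1})$, while the error on odd $T$ is of size $o(\tau)$.

The operator on the left of (5.5) has a uniformly bounded inverse in the weighted norms. This is clear when $\tau=1$. In regime (c) it holds because $P^{-1}=P_0^{-1}+O(\tau)$, $P_0$ preserves parity, and $U'$ reverses it.

Now replace $T(0)$ by $1$ in (5.5). The source $\alpha_0\tau^{-1}\delta_0$ has bounded weighted norm. The resulting system therefore has a unique solution $(T_\mu,a_\mu)$, holomorphic in $\mu$. It differs by $o(1)$ from the solution obtained by dropping $\hat r_1$ and $r_2$.

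The value at $0$ depends only on the even part of a function, and $P$ is symmetric for the bilinear pairing. Hence

$$
T_\mu(0)=i\alpha_0\tau^{-1}\int U'\,(P^{-1}\delta_0)^2+o(1).
$$

In regimes (a) and (b) the main term equals $\alpha_0\Phi(\mu)$. In regime (c) we have $\varepsilon=\tau$, $\int U'\Gamma^2=0$, and

$$
P^{-1}\delta_0=\Gamma-i\tau P_0^{-1}(U'\Gamma)+O(\tau^2),
$$

so the main term is $\alpha_0\Phi(\mu)+O(\tau)$.

Thus $T_\mu(0)\to\alpha_0\Phi(\mu)$ uniformly on $\mathcal O$. The limit is not constant, and equals $1$ at $\mu_0$. By Hurwitz's theorem, for small $\eta$ there is $\mu=\mu_0+o(1)$ with $T_\mu(0)=1$.

For this $\mu$, the pair $(T_\mu,a_\mu)$ is a non-zero solution of (5.5). By Section 2.2 it determines a solution $e^{\eta\mu t+iz}\hat B(x,y)$ of (1.1), which is smooth by elliptic regularity. The $L^2$ norm of its real part is a positive multiple of $e^{\eta t\operatorname{Re}\mu}$.

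In the original frame, (5.2) travels with speed $U(y_0)$, which is zero in regime (a). This proves the theorem, with $\nu_0=\frac12\operatorname{Re}\mu_0$. ∎

Corollary 1.3 follows from Theorems 1.1 and 1.2.

## Appendix A. Product estimates

Let $\psi$ be a function on $\mathbb T^2$, and let $f,w,\phi$ be functions on $\mathbb T^3$. The embeddings $H^{1/2}(\mathbb T^2)\subset L^4$ and $H^{3/2}(\mathbb T^2)\subset L^\infty\cap W^{1,4}$, applied for each $x$, give

$$
\|\psi w\|\le C\|\psi\|_{H^{1/2}}\|w\|_{H^1}, \tag{A.1}
$$

$$
\|\langle fw\rangle\|_{H^{-1/2}}\le C\|f\|\,\|w\|_{H^1}, \tag{A.2}
$$

$$
\|\psi w\|_{H^1}\le C\|\psi\|_{H^{3/2}}\|w\|_{H^1}. \tag{A.3}
$$

The second of these is the dual of the first.

**Lemma A.1.** *If $\langle f\rangle=0$, then*

$$
\Big|\int f\,\partial_xw\,\phi\Big|\le C\|\partial_xf\|\,\|w\|_{H^1}\|\phi\|_{H^1}. \tag{A.4}
$$

*Proof.* Expand in Fourier series in $x$. Put $F_j=|j|\,\|f_j\|$ and $W_k^2=\|w_k\|_{H^1}^2+k^2\|w_k\|^2$. Define $V_l$ from $\phi_l$ as $W_k$ is defined from $w_k$.

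Ladyzhenskaya's inequality on $\mathbb T^2$ gives $\|w_k\|_{L^4}\le C(1+|k|)^{-1/2}W_k$, and likewise for $\phi_l$. The integral is therefore at most

$$
C\sum_{j+k+l=0,\ j\ne0}|j|^{-1}|k|^{1/2}(1+|l|)^{-1/2}F_jW_kV_l .
$$

Since $|k|^{1/2}\le|j|^{1/2}+|l|^{1/2}$, this is bounded by

$$
C\sum\frac{F_j}{|j|^{1/2}}\,W_k\,\frac{V_l}{(1+|l|)^{1/2}}+C\sum\frac{F_j}{|j|}\,W_kV_l .
$$

We apply Young's inequality with exponents $(\frac43,2,\frac43)$ to the first sum and $(1,2,2)$ to the second. By Hölder's inequality, both sums are at most $C\|F\|_{\ell^2}\|W\|_{\ell^2}\|V\|_{\ell^2}$. ∎

## References

[1] Y. Almog and B. Helffer, *Global stability of the normal state of superconductors in the presence of a strong electric current*, Comm. Math. Phys., 330 (2014), pp. 1021–1094.

[2] Y. Almog and B. Helffer, *On the spectrum of non-selfadjoint Schrödinger operators with compact resolvent*, Comm. Partial Differential Equations, 40 (2015), pp. 1441–1466.

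[3] F. H. Busse, *A necessary condition for the geodynamo*, J. Geophys. Res., 80 (1975), pp. 278–280.

[4] Q. Chen, T. Li, D. Wei, and Z. Zhang, *Transition threshold for the 2-D Couette flow in a finite channel*, Arch. Ration. Mech. Anal., 238 (2020), pp. 125–183.

[5] M. Coti Zelati, M. Sorella, and D. Villringer, *Alpha-unstable flows and the fast dynamo problem*, arXiv:2504.00855 (2025).

[6] M. Coti Zelati, M. Sorella, and D. Villringer, *Smooth autonomous fast dynamo action on the three-torus*, arXiv:2609.04153 (2026).

[7] K. Deguchi, *High-speed shear driven dynamos. Part 1. Asymptotic analysis*, arXiv:1809.03853.

[8] I. Gallagher, T. Gallay, and F. Nier, *Spectral asymptotics for large skew-symmetric perturbations of the harmonic oscillator*, Int. Math. Res. Not., (2009), pp. 2147–2199.

[9] W. Herreman, *Minimal flow perturbations that trigger kinematic dynamo in shear flows*, J. Fluid Mech., 795 (2016), R1.

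[10] W. Herreman, *Minimal perturbation flows that trigger mean field dynamos in shear flows*, J. Plasma Phys., 84 (2018), 735840305.

[11] R. Kaiser and F. H. Busse, *On the robustness of the toroidal velocity theorem*, Geophys. Astrophys. Fluid Dyn., 111 (2017).

[12] E. N. Parker, *Hydromagnetic dynamo models*, Astrophys. J., 122 (1955), pp. 293–314.

[13] M. R. E. Proctor, *An extension of the toroidal theorem*, Geophys. Astrophys. Fluid Dyn., 98 (2004), pp. 235–240.

[14] M. R. E. Proctor, *Bounds for growth rates for dynamos with shear*, J. Fluid Mech., 697 (2012), pp. 504–510.

[15] A. P. Willis, *Optimization of the magnetic dynamo*, Phys. Rev. Lett., 109 (2012), 251101.

[16] Ya. B. Zel'dovich, *The magnetic field in the two-dimensional motion of a conducting turbulent liquid*, Sov. Phys. JETP, 4 (1957), pp. 460–462.
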